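\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsthm,amsmath,amssymb,mathrsfs,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\OP}{O_{\P}}
\newcommand{\toP}{\xrightarrow[t\to\infty]{\P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{1-stable fluctuations of the derivative martingale\\ of branching Brownian motion: a short proof}
\author{Claude}
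\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $(Z_t)_{t\ge0}$ be the derivative martingale of branching Brownian motion and $Z_\infty$ its limit. Maillard and Pain [\textit{Ann. Probab.}, 47(5):2953--3002, 2019] proved that, conditionally on the past at time $t$, the finite-dimensional distributions of
\[
\sqrt t\Big(Z_\infty-Z_{at}+\frac{\log t}{\sqrt{2\pi at}}Z_\infty\Big),\qquad a\ge1,
\]
converge to those of $(S_{Z_\infty/\sqrt a})_{a\ge1}$, where $S$ is a spectrally positive 1-stable L\'evy process. We give a short proof of this theorem under the original hypothesis $\E[L\log_+^3L]<\infty$ on the offspring law.

The joint convergence is deduced from the one-dimensional one by dividing conditional characteristic functions. The required rate of convergence for the critical additive martingale is read off the Laplace transform of $Z_\infty$, by a domination argument. No spinal decomposition, stopping line, Bessel process or second moment is used.
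\end{abstract}

\section{Introduction}

In branching Brownian motion (BBM), particles diffuse independently on the real line and, at a constant rate, are replaced by a random number of children. Since the work of Lalley and Sellke \cite{LS}, the limit of the derivative martingale has been known to govern the front of this system. Confirming a prediction of Mueller and Munier \cite{MM}, Maillard and Pain \cite{MP} showed that the martingale approaches its limit with 1-stable fluctuations of order $1/\sqrt t$. The purpose of this paper is to derive their theorem from the convergence of the martingale by elementary means.

\subsection{Definitions and assumptions}

The number of children of a particle is distributed as a random variable $L$ with values in $\{0,1,\dots\}$, and we assume throughout that
\begin{equation}\label{eq:hyp}
\E[L]>1\qquad\text{and}\qquad\E[L\log_+^3L]<\infty .
\end{equation}
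The normalization is that of \cite{MP}: the motion has variance $1$ and drift $1$, and the branching rate is $\beta\coloneqq1/(2\E[L-1])$. Under $\P_x$ the process starts from one particle at $x$, and $\P\coloneqq\P_0$. We write $\cN(t)$ for the finite set of particles alive at time $t$, $X_u(r)$ for the position at time $r\le t$ of $u\in\cN(t)$ or of its ancestor, and $(\sF_t)_{t\ge0}$ for the natural filtration. The \emph{critical additive martingale} and the \emph{derivative martingale} are
\[
W_t\coloneqq\sum_{u\in\cN(t)}\e^{-X_u(t)},\qquad Z_t\coloneqq\sum_{u\in\cN(t)}X_u(t)\e^{-X_u(t)} .
\]

Besides the branching property, the proof takes two classical facts about BBM for granted. The first is the \emph{many-to-one formula} (see e.g.\ \cite{HH}): for measurable $F\ge0$,
\begin{equation}\label{eq:mto}
\E_x\Big[\sum_{u\in\cN(t)}\e^{-X_u(t)}F(X_u(r),r\le t)\Big]=\e^{-x}\,\E_x[F(B_r,r\le t)],
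\end{equation}
where $B$ is a standard Brownian motion started at $x$. The second \cite{LS,Kyp,YR} is that
\begin{equation}\label{eq:as}
W_t\to0\quad\text{and}\quad Z_t\to Z_\infty\in[0,\infty)\quad\text{a.s.,}\qquad\text{with }\P(Z_\infty>0)>0 .
\end{equation}
By \eqref{eq:as}, the law of $Z_\infty$ under $\P_x$ is that of $\e^{-x}Z_\infty$ under $\P$. Hence, by the branching property,
\begin{equation}\label{eq:dec}
Z_\infty=\sum_{u\in\cN(t)}\e^{-X_u(t)}Z_\infty^{(u)},
\end{equation}
where, given $\sF_t$, the $Z_\infty^{(u)}$ are independent and have the law of $Z_\infty$ under $\P$.

The limiting process is determined by the following expansion, in which $\log$ is the principal branch. It is known, and \cite{MP} derives it from quoted tail asymptotics for $Z_\infty$. We prove it directly in Appendix~\ref{app:exp}.

\begin{lem}\label{lem:exp}
There exists $\mu_Z\in\R$ such that, as $z\to0$ with $\operatorname{Re}z\ge0$,
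\[
1-\E[\e^{-zZ_\infty}]=z(\mu_Z-\log z)+o(|z|).
\]
\end{lem}

We set $\psi(\lambda)\coloneqq\frac\pi2|\lambda|+i\lambda\log|\lambda|-i\mu_Z\lambda$ for $\lambda\in\R$, with $\psi(0)=0$. Let $(S_r)_{r\ge0}$ be a L\'evy process, independent of the BBM, such that
\[
\E[\e^{i\lambda S_r}]=\exp\big(-r\sqrt{2/\pi}\,\psi(\lambda)\big).
\]
This is the spectrally positive 1-stable process with parameters $(\sqrt{\pi/2},\mu_Z\sqrt{2/\pi})$.

\subsection{Results}

\begin{thm}[Maillard and Pain {\cite[Theorem 1.1]{MP}}]\label{thm}
For all $n\ge1$, $a_1,\dots,a_n\in[1,\infty)$ and bounded continuous $f\colon\R^n\to\R$,
\begin{multline*}
\E\bigg[f\Big(\sqrt t\Big(Z_\infty-Z_{a_kt}+\frac{\log t}{\sqrt{2\pi a_kt}}Z_\infty\Big),1\le k\le n\Big)\,\bigg|\,\sF_t\bigg]\\
\toP\E\big[f\big(S_{Z_\infty/\sqrt{a_k}},1\le k\le n\big)\,\big|\,Z_\infty\big].
\end{multline*}
\end{thm}

\begin{rem}
In \cite{MP} the constant $\mu_Z$ is expressed through the tail of $Z_\infty$. Under \eqref{eq:hyp}, one has $x\P(Z_\infty>x)\to1$ and $\E[Z_\infty\1_{Z_\infty\le x}]-\log x\to c_Z\in\R$ as $x\to\infty$ \cite[Chapter 2, Proposition 4.1]{Mai}. Thus $\E[Z_\infty\wedge x]=\log x+c_Z+1+o(1)$ and, as $z\downarrow0$,
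\[
\frac{1-\E[\e^{-zZ_\infty}]}z=\int_0^\infty\e^{-y}\,\E\Big[Z_\infty\wedge\frac yz\Big]\diff y=-\log z+c_Z+1-\gamma+o(1),
\]
with $\gamma$ the Euler--Mascheroni constant. So $\mu_Z=c_Z+1-\gamma$. The term $+1$ is missing in \cite{MP}; this slip was noticed in \cite{BIM} and corrected in \cite{MP2}.
\end{rem}

Along the way we obtain a rate in the Seneta--Heyde scaling of A\"id\'ekon and Shi \cite{AS}. It improves the exponents $\theta<1/5$ of \cite[Proposition 2.2]{MP} to $\theta<1/4$. We write $U_t=\OP(b_t)$ if $\limsup_{t\to\infty}\P(|U_t|>Kb_t)\to0$ as $K\to\infty$.

\begin{prop}\label{prop:W}
As $t\to\infty$, we have $\sqrt t\,W_t=\sqrt{2/\pi}\,Z_\infty+\OP(t^{-1/4}\log^2t)$.
\end{prop}

\subsection{Comments and heuristics}

In \cite{MP}, the case $n=1$ with the random centering $\frac{\log t}2W_t$ takes one page. The rest of the work goes into the passage to several times and into the rate for $W_t$. It involves three changes of measure, a decomposition along stopping lines, three truncations of the offspring numbers with their second moment bounds, and estimates for the Bessel process. Two observations replace all of this.

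The first is that \emph{the one-dimensional limit determines the increments}. For $a<b$, the fluctuation at time $at$ is the sum of the fluctuation at time $bt$ and of an $\sF_{bt}$-measurable increment. Given $\sF_{bt}$, the limiting law of the former depends only on $Z_\infty$, which is essentially known at time $t$ already. The two terms are therefore asymptotically independent given $\sF_t$, and the characteristic function of the increment is a quotient of two known ones.

The second is that \emph{concentration is inherited by domination}. A sum of independent non-negative variables $\eta_v$ is close to its mean when $\sum_v\E[\Phi(\eta_v)]$ is small, where
\[
\Phi(y)\coloneqq\e^{-y}-1+y .
\]
Since $\Phi$ increases on $[0,\infty)$, this criterion is preserved when the $\eta_v$ are made smaller. For the derivative martingale it follows from Lemma~\ref{lem:exp}, and the contribution to $W_t$ of the particles above a level $h$ is dominated by their contribution to $Z_t/h$.

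The longer proof of \cite{MP} does give more information: it shows which particles cause the fluctuations. Our argument does not.

\subsection{Related literature}

For branching random walks, the one-dimensional result is due to Buraczewski, Iksanov and Mallein \cite{BIM}. The finite-dimensional one is due to Hou, Ren and Song \cite{HRS}, who adapt the barrier and spine method of \cite{MP}. Assuming $\E[L^2]<\infty$, Maillard and Pain \cite{MP2} treat general functionals of the front and find the exact order $t^{-1/2}$ of the error in Proposition~\ref{prop:W}. Chen and Pain \cite{CP} build on these results to study near-critical additive martingales.

Several of our ingredients are borrowed. The computation in Proposition~\ref{prop:one} is that of \cite[Section 2]{MP}, which follows Heyde \cite{Hey}. The comparison of $W_t$ with a conditional mean, after killing at $0$ from an intermediate time on, comes from \cite[Section 7]{MP}. The use of conditional Laplace transforms in place of second moments comes from Boutaud and Maillard's proof of the Seneta--Heyde scaling \cite{BM}; there the required estimate is obtained with a spine, and no rate is given. Appendix~\ref{app:exp} is a version of the usual analysis of the critical F-KPP travelling wave (compare \cite{Mai,BIM}), and its last step is the multiplicative martingale argument of \cite{LS}. To our knowledge, the two observations above have not been applied to this problem before.

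\subsection{Organization of the paper}

Section~\ref{sec:thm} deduces Theorem~\ref{thm} from Proposition~\ref{prop:W} and a first moment bound. That bound and the concentration estimate are proved in Section~\ref{sec:prelim}, and Proposition~\ref{prop:W} in Section~\ref{sec:W}. Appendix~\ref{app:weak} contains a standard fact on characteristic functions and Appendix~\ref{app:exp} the proof of Lemma~\ref{lem:exp}. The letter $C$ stands for finite constants depending only on the law of $L$. Statements of \cite{MP} are numbered as in the arXiv version of June 2018.

\section{From one time to several times: proof of Theorem \ref{thm}}\label{sec:thm}

For $a\in[1,\infty)$, set
\[
Y_t(a)\coloneqq\sqrt t\Big(Z_\infty-Z_{at}+\frac{\log t}2W_{at}\Big),\qquad T(a)\coloneqq\sqrt{\frac2{\pi a}}\,Z_\infty ,
\]
and let $Y_t(\infty)=T(\infty)=0$. By Proposition~\ref{prop:W},
\begin{equation}\label{eq:WT}
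(\log t)\big(\sqrt t\,W_{at}-T(a)\big)\toP0 .
\end{equation}

\begin{prop}\label{prop:one}
For $a\ge1$ and $\lambda\in\R$, we have $\E[\e^{i\lambda Y_t(a)}\mid\sF_{at}]\to\e^{-T(a)\psi(\lambda)}$ in probability.
\end{prop}

\begin{proof}
We may assume $\lambda\ne0$. Lemma~\ref{lem:exp} with $z=-i\lambda\xi$ gives
\[
\E\big[\e^{i\lambda\xi(Z_\infty+\log\xi)}\big]=\exp\big(-\xi(\psi(\lambda)+o(1))\big)\qquad\text{as }\xi\downarrow0 .
\]
For $u\in\cN(at)$, put $\xi_u\coloneqq\sqrt t\,\e^{-X_u(at)}$. By \eqref{eq:dec} at time $at$, we have $Y_t(a)=\sum_u\xi_u(Z_\infty^{(u)}+\log\xi_u)$. By \eqref{eq:min} below, $\max_u\xi_u\le t^{-1/2}$ with probability tending to $1$. On this event,
\[
\E[\e^{i\lambda Y_t(a)}\mid\sF_{at}]=\exp\Big(-\sum_u\xi_u\big(\psi(\lambda)+o(1)\big)\Big),
\]
with $o(1)$ uniform in $u$. Finally, $\sum_u\xi_u=\sqrt t\,W_{at}\to T(a)$ in probability by \eqref{eq:WT}.
\end{proof}

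\begin{lem}\label{lem:factor}
Let $1\le a\le b<\infty$, and let $U_t,V_t$ be complex random variables of modulus at most $1$. Suppose that $U_t$ is $\sF_{bt}$-measurable and that $\E[V_t\mid\sF_{bt}]\to V$ in probability. Then
\[
\E[U_tV_t\mid\sF_{at}]-V\,\E[U_t\mid\sF_{at}]\toP0 .
\]
\end{lem}

\begin{proof}
The variable $V$ is bounded and $\sF_\infty$-measurable. So $V_t'\coloneqq\E[V\mid\sF_t]$ tends to $V$ in $L^1$, as does $\E[V_t\mid\sF_{bt}]$. Therefore
\[
\E[U_tV_t\mid\sF_{at}]-V_t'\,\E[U_t\mid\sF_{at}]=\E\big[U_t\big(\E[V_t\mid\sF_{bt}]-V_t'\big)\,\big|\,\sF_{at}\big]\longrightarrow0\quad\text{in }L^1,
\]
and $V_t'$ may be replaced by $V$ on the left.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $1\le a\le b<\infty$. The increment $Y_t(a)-Y_t(b)$ is $\sF_{bt}$-measurable, because $Z_\infty$ cancels. Apply Lemma~\ref{lem:factor} to $U_t=\e^{i\lambda(Y_t(a)-Y_t(b))}$ and $V_t=\e^{i\lambda Y_t(b)}$. Proposition~\ref{prop:one}, used at $b$ and at $a$, shows that $V=\e^{-T(b)\psi(\lambda)}$ and that $\E[U_tV_t\mid\sF_{at}]\to\e^{-T(a)\psi(\lambda)}$. Since $V$ never vanishes, we can divide by it:
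\begin{equation}\label{eq:incr}
\E\big[\e^{i\lambda(Y_t(a)-Y_t(b))}\,\big|\,\sF_{at}\big]\toP\e^{-(T(a)-T(b))\psi(\lambda)} .
\end{equation}
For $b=\infty$, this is Proposition~\ref{prop:one} itself.

We may assume that $a_1\le\dots\le a_n$, and we set $a_{n+1}\coloneqq\infty$. Given $\lambda_1,\dots,\lambda_n\in\R$, let $\lambda_k'\coloneqq\lambda_1+\dots+\lambda_k$ and
\[
U_{k,t}\coloneqq\e^{i\lambda_k'(Y_t(a_k)-Y_t(a_{k+1}))},\qquad Q_k\coloneqq\e^{-(T(a_k)-T(a_{k+1}))\psi(\lambda_k')} .
\]
We claim that $\E[U_{j,t}\cdots U_{n,t}\mid\sF_{a_jt}]\to Q_j\cdots Q_n$ in probability for each $j$. For $j=n$, this is \eqref{eq:incr}. The step from $j+1$ to $j$ follows from \eqref{eq:incr} and Lemma~\ref{lem:factor}, with $U_t=U_{j,t}$ and $V_t=U_{j+1,t}\cdots U_{n,t}$. One more use of the lemma, with $U_t=1$, replaces $\sF_{a_1t}$ by $\sF_t$. We obtain
\[
\E\Big[\e^{i\sum_k\lambda_kY_t(a_k)}\,\Big|\,\sF_t\Big]\toP Q_1\cdots Q_n=\E\Big[\e^{i\sum_k\lambda_kS_{Z_\infty/\sqrt{a_k}}}\,\Big|\,Z_\infty\Big],
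\]
where the equality holds because $S$ has independent and stationary increments.

By \eqref{eq:WT}, $Y_t(a_k)$ differs from the $k$-th variable in the theorem by a term tending to $0$ in probability. The last convergence thus holds for these variables as well, and Lemma~\ref{lem:weak} concludes the proof.
\end{proof}

\section{Preliminary results on BBM with a barrier}\label{sec:prelim}

Let $H_s$ be the event that all particles are strictly above $0$ at all times $t\ge s$. Since $W_t\to0$ a.s., we have $\P(H_s)\to1$ as $s\to\infty$. Moreover, the maximal inequality for the non-negative martingale $W$ gives, for $y\le x$,
\begin{equation}\label{eq:hit}
\P_x(\text{some particle ever hits }y)\le\P_x\big(\sup\nolimits_tW_t\ge\e^{-y}\big)\le\e^{y-x}.
\end{equation}

\subsection{First moments}

\begin{lem}\label{lem:first}
Let $h_t\ge1$ be deterministic. As $t\to\infty$,
\[
W_t=\OP(t^{-1/2}),\qquad\sum_{u\in\cN(t)}|X_u(t)|^3\e^{-X_u(t)}=\OP(t),\qquad\sum_{u\in\cN(t)}\e^{-X_u(t)}\1_{X_u(t)\le h_t}=\OP(h_t^2t^{-3/2}).
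\]
\end{lem}

\begin{proof}
Fix $K\ge1$. Outside an event of probability at most $\e^{-K}+\P(H_t^c)$, every $u\in\cN(t)$ has stayed above $-K$ and satisfies $X_u(t)>0$. By the reflection principle, Brownian motion started at $0$ and killed at $-K$ has, at time $t$ and at $y>0$, the density
\[
\frac{\e^{-y^2/2t}}{\sqrt{2\pi t}}\big(1-\e^{-2K(y+K)/t}\big)\le K^2t^{-3/2}(1+y)\e^{-y^2/2t}.
\]
By \eqref{eq:mto} and Markov's inequality, it follows that for any measurable functions $f_t\ge0$,
\[
\sum_{u\in\cN(t)}f_t(X_u(t))\e^{-X_u(t)}=\OP\Big(t^{-3/2}\int_0^\infty f_t(y)(1+y)\e^{-y^2/2t}\diff y\Big).
\]
Take $f_t(y)=1$, $|y|^3$ and $\1_{y\le h_t}$.
\end{proof}

For $h_t=\log t$, the third sum in the lemma is $\OP(t^{-3/2}\log^2t)$, while it is at least $1/t$ unless it vanishes. Hence
\begin{equation}\label{eq:min}
\P\big(\exists u\in\cN(t):X_u(t)\le\log t\big)\xrightarrow[t\to\infty]{}0 .
\end{equation}

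\subsection{Concentration by domination}

We use the \emph{truncated derivative martingale} of \cite{Kyp},
\[
\tZ_t\coloneqq\sum_{u\in\cN(t)}X_u(t)\e^{-X_u(t)}\1_{\forall r\le t,\,X_u(r)>0}.
\]
Under $\P_x$ with $x\ge0$, it is a non-negative martingale of mean $x\e^{-x}$, by \eqref{eq:mto} and the branching property. By Fatou's lemma and \eqref{eq:hit}, its limit satisfies
\begin{equation}\label{eq:tZ}
\E_x[\tZ_\infty]\le x\e^{-x},\qquad\P_x(\tZ_\infty\ne Z_\infty)\le\e^{-x}.
\end{equation}
Recall that $\Phi(y)=\e^{-y}-1+y$. This function is non-negative, increasing on $[0,\infty)$, and at least $1/\e$ outside $(-1,1)$.

\begin{lem}\label{lem:Phi}
For all $x>0$, $t\ge0$ and $\lambda\ge1$, we have $\E_x[\Phi(\lambda\tZ_t)]\le C\lambda(1+\log\lambda)\e^{-x}$.
\end{lem}

\begin{proof}
If $C$ is large enough, then $\E[\e^{-zZ_\infty}]\le1+z(\log z+C)$ for every $z>0$: this follows from Lemma~\ref{lem:exp} for small $z$, and is trivial otherwise. Since $(\e^{-\lambda\tZ_t})_{t\ge0}$ is a bounded submartingale, \eqref{eq:tZ} gives
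\[
\E_x[\e^{-\lambda\tZ_t}]\le\E_x[\e^{-\lambda\tZ_\infty}]\le\E[\e^{-\lambda\e^{-x}Z_\infty}]+\e^{-x}\le1+\lambda\e^{-x}(\log\lambda-x+C)+\e^{-x}.
\]
Add $\E_x[\lambda\tZ_t]-1=\lambda x\e^{-x}-1$ to both sides. The terms $\lambda x\e^{-x}$ cancel, and the bound follows.
\end{proof}

For $s\le t$ and measurable $f$ such that $0\le f(x)\le x$ for all $x>0$, define
\[
V_{s,t}(f)\coloneqq\sum_{u\in\cN(t)}f(X_u(t))\e^{-X_u(t)}\1_{\forall r\in[s,t],\,X_u(r)>0}.
\]

\begin{lem}\label{lem:conc}
Let $\varepsilon_s\coloneqq s^{-1/2}\log^2s$. Then, uniformly in $t\ge s$ and in $f$ as above,
\[
\P\big(|V_{s,t}(f)-\E[V_{s,t}(f)\mid\sF_s]|\ge\varepsilon_s\big)\xrightarrow[s\to\infty]{}0 .
\]
\end{lem}

\begin{proof}
Let $s$ be large, so that $\lambda\coloneqq1/\varepsilon_s\ge1$, and write $\E'\coloneqq\E[\,\cdot\mid\sF_s]$. Grouping particles by their ancestor at time $s$, we have $\lambda V_{s,t}(f)=\sum_v\eta_v$, where $v$ ranges over the particles of $\cN(s)$ with $X_v(s)>0$. Given $\sF_s$, the $\eta_v$ are independent and non-negative. Since $f(x)\le x$, each $\eta_v$ is at most a copy of $\lambda\tZ_{t-s}$ under $\P_{X_v(s)}$. By monotonicity of $\Phi$ and Lemma~\ref{lem:Phi},
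\[
\sum_v\E'[\Phi(\eta_v)]\le\delta_s\coloneqq C\sqrt s\,W_s/\log s .
\]
The variable $\delta_s$ depends on neither $t$ nor $f$, and tends to $0$ in probability by Lemma~\ref{lem:first}.

Let $\Delta\coloneqq\sum_v(\eta_v-\E'[\eta_v])$. Using $\E'[\Delta]=0$, independence and the inequality $y\le\e^{y-1}$ with $y=\E'[\e^{-\eta_v}]$, we get
\[
1+\E'[\Phi(\Delta)]=\E'[\e^{-\Delta}]=\prod_v\e^{\E'[\eta_v]}\,\E'[\e^{-\eta_v}]\le\prod_v\e^{\E'[\Phi(\eta_v)]}\le\e^{\delta_s}.
\]
By Markov's inequality, $\P(|\Delta|\ge1)\le\E\big[\min\big(1,\e(\e^{\delta_s}-1)\big)\big]$, which tends to $0$.
\end{proof}

\section{Proof of Proposition \ref{prop:W}}\label{sec:W}

We apply Lemma~\ref{lem:conc} twice. First take $f(x)=x$. On $H_s$, we have $V_{s,t}(f)=Z_t$ and $\E[V_{s,t}(f)\mid\sF_s]=Z_s$. So $\sup_{t\ge s}\P(|Z_t-Z_s|\ge\varepsilon_s)\to0$ as $s\to\infty$, and letting $t\to\infty$ first yields
\begin{equation}\label{eq:1}
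Z_s=Z_\infty+\OP(\varepsilon_s).
\end{equation}

Now let $t$ be large, $s\coloneqq t^{3/4}$, $h\coloneqq\sqrt s$ and $f\coloneqq h\1_{(h,\infty)}$. Put
\[
\overline W\coloneqq\frac1hV_{s,t}(f)=\sum_{u\in\cN(t)}\e^{-X_u(t)}\1_{X_u(t)>h}\1_{\forall r\in[s,t],\,X_u(r)>0}.
\]
On $H_s$, the difference $W_t-\overline W$ is the third sum in Lemma~\ref{lem:first}. Together with Lemma~\ref{lem:conc}, this gives
\begin{equation}\label{eq:2}
\sqrt t\,W_t=\sqrt t\,\overline W+\OP(s/t)=\sqrt t\,\E[\overline W\mid\sF_s]+\OP\big(s/t+\varepsilon_s\sqrt{t/s}\big).
\end{equation}

It remains to compute the conditional mean. By \eqref{eq:mto} and the reflection principle, it equals $\sum_{v\in\cN(s)}\e^{-X_v(s)}p(X_v(s))$ on $H_s$, where, for $x>0$,
\[
p(x)\coloneqq\P_x\Big(B_{t-s}>h,\ \min_{[0,t-s]}B>0\Big)=\frac1{\sqrt{2\pi(t-s)}}\int_{h-x}^{h+x}\e^{-y^2/2(t-s)}\diff y .
\]
The integrand lies between $1-C(s+x^2)/t$ and $1$, and $\sqrt{t/(t-s)}=1+O(s/t)$. Hence
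\[
\big|\sqrt t\,p(x)-\sqrt{2/\pi}\,x\big|\le C(sx+x^3)/t .
\]
Summing over $v\in\cN(s)$, and using \eqref{eq:as} and the second estimate of Lemma~\ref{lem:first} at time $s$, we find
\begin{equation}\label{eq:3}
\sqrt t\,\E[\overline W\mid\sF_s]=\sqrt{2/\pi}\,Z_s+\OP(s/t).
\end{equation}
Since $s/t=t^{-1/4}$ and $\varepsilon_s\le\varepsilon_s\sqrt{t/s}\le t^{-1/4}\log^2t$, the proposition follows from \eqref{eq:1}, \eqref{eq:2} and \eqref{eq:3}.\qed

\appendix

\section{Weak convergence in probability}\label{app:weak}

The following form of L\'evy's continuity theorem is known, see \cite[Proposition A.1]{MP}. We include a proof by Fourier inversion.

\begin{lem}\label{lem:weak}
Let $\nu_t$ and $\nu$ be random probability measures on $\R^n$ whose characteristic functions satisfy $\widehat\nu_t(\lambda)\to\widehat\nu(\lambda)$ in probability for each $\lambda\in\R^n$. Then $\nu_t(f)\to\nu(f)$ in $L^1$ for each bounded continuous $f$.
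\end{lem}

\begin{proof}
If $f$ is smooth with compact support, then $f(x)=\int g(\lambda)\e^{i\lambda\cdot x}\diff\lambda$ with $g$ integrable. So $\E|\nu_t(f)-\nu(f)|\le\int|g(\lambda)|\,\E|\widehat\nu_t(\lambda)-\widehat\nu(\lambda)|\diff\lambda\to0$ by dominated convergence. Uniform approximation extends this to continuous $f$ with compact support. For general $f$, apply it to $f\chi$ and to $\chi$, where $0\le\chi\le1$ is continuous with compact support. This gives
\[
\limsup_{t\to\infty}\E|\nu_t(f)-\nu(f)|\le2\|f\|_\infty\,\E[\nu(1-\chi)],
\]
and the right-hand side vanishes as $\chi\uparrow1$.
\end{proof}

\section{Asymptotics of the Laplace transform of \texorpdfstring{$Z_\infty$}{Z}}\label{app:exp}

\begin{proof}[Proof of Lemma \ref{lem:exp}]
Let $G(w)\coloneqq1-\E[\e^{-wZ_\infty}]$ and $D\coloneqq\{z\in\C:\operatorname{Re}z\ge0,\ |z|\le1\}$. For $z\in D$ and $x\in\R$, set
\[
g_z(x)\coloneqq G(z\e^{-x})=\E_x[1-\e^{-zZ_\infty}],\qquad v_z(x)\coloneqq\e^xg_z(x).
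\]
Since $|1-\e^{-zy}|\le\min(2,y)$ for $y\ge0$, \eqref{eq:tZ} gives $|g_z(x)|\le(2+x)\e^{-x}$ for $x\ge0$.

\emph{Step 1: $v_z$ is asymptotically affine.} Conditioning on the first branching event shows that the bounded continuous function $\omega\coloneqq1-g_z$ satisfies
\[
\omega(x)=\int_0^\infty\beta\e^{-\beta r}\,\E\big[\omega(x+r+B_r)^L\big]\diff r,
\]
with $B$ and $L$ independent. The right-hand side is the resolvent of Brownian motion with drift applied to a bounded continuous function. So $\omega$ is $C^2$ and $\frac12\omega''+\omega'+\beta(\E[\omega^L]-\omega)=0$. As $\beta\,\E[L-1]=\frac12$, this is equivalent to
\[
v_z''=2\beta\e^x\,\E\big[(1-g_z)^L-1+Lg_z\big].
\]
If $|1-g|\le1$, then $|(1-g)^L-1+Lg|=\big|g\sum_{j=0}^{L-1}(1-(1-g)^j)\big|\le L|g|\min(2,L|g|)$. Hence, for $x\ge0$,
\[
|v_z''(x)|\le\rho(x)\coloneqq2\beta(2+x)\,\E\big[L\min\big(2,L(2+x)\e^{-x}\big)\big].
\]
Bound the minimum by $2$ for $x\le2\log L$, and by $(2+x)\e^{-x/2}$ for $x>2\log L$. By \eqref{eq:hyp},
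\[
\int_0^\infty(1+x)\rho(x)\diff x\le C\,\E[L(1+\log_+^3L)]<\infty .
\]
Therefore $v_z(x)-\int_x^\infty(y-x)v_z''(y)\diff y$ is an affine function of $x\ge0$, say $A(z)x+M(z)$, and
\begin{equation}\label{eq:affine}
v_z(x)=A(z)x+M(z)+o(1)\qquad\text{as $x\to\infty$, uniformly in $z\in D$.}
\end{equation}

\emph{Step 2: dependence on $z$.} For fixed $x$, the map $z\mapsto v_z(x)$ is continuous on $D$ and holomorphic in its interior. The same is true of $A$, the uniform limit of $v_z(x+1)-v_z(x)$, and then of $M$, the uniform limit of $v_z(x)-A(z)x$. For real $z\in(0,1]$ we have $v_z(x)=zv_1(x-\log z)$, whence
\[
A(z)=zA(1),\qquad M(z)=z\big(M(1)-A(1)\log z\big).
\]
These identities extend to $D\setminus\{0\}$ by analytic continuation and continuity. Writing $w=z\e^{-x}$ with $|z|=1$, we deduce from \eqref{eq:affine} that
\[
G(w)=w\big(M(1)-A(1)\log w\big)+o(|w|)\qquad\text{as $w\to0$ with $\operatorname{Re}w\ge0$.}
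\]
The constants $A(1)$ and $\mu_Z\coloneqq M(1)$ are real, because $v_1$ is.

\emph{Step 3: $A(1)=1$.} By Step 2, $\log(1-G(\e^{-x}))=-A(1)x\e^{-x}+O(\e^{-x})$ as $x\to\infty$. Since $W_t\to0$, the lowest position at time $t$ tends to $+\infty$ a.s. So \eqref{eq:dec} gives, almost surely for large $t$,
\[
\E[\e^{-Z_\infty}\mid\sF_t]=\prod_{u\in\cN(t)}\big(1-G(\e^{-X_u(t)})\big)=\exp\big(-A(1)Z_t+O(W_t)\big).
\]
Letting $t\to\infty$, we get $\e^{-Z_\infty}=\e^{-A(1)Z_\infty}$ a.s. As $\P(Z_\infty>0)>0$, this forces $A(1)=1$.
\end{proof}

\end{document}
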